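# Sharp rates and regularity thresholds for the strong magnetic field limit of the nonlinear Iwatsuka model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richman and Sparber proved that the nonlinear Iwatsuka model with nonlinearity $|u|^{2\sigma}u$ converges to an averaged model at rate $\varepsilon$ for data in $\Sigma^{15}$. They asked for the optimal regularity under which a rate survives. We prove the rate $\varepsilon^{\min(s/2,1)}$ in $\Sigma^s$ whenever $s>1/2$ and $s\ge1-1/\sigma$, and show that this exponent is exact. Outside this range there is no power rate valid for all couplings, all bounded sets of data and all bounded time intervals. For $s\ge3/2$ the averaged solution is global and the approximation lasts for times $c|\log\varepsilon|$. A nonlinear instability at the magnetic length destroys every power rate by time $C|\log\varepsilon|$.

## 1. Introduction

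Let $\sigma\ge1$ be an integer, $N(u)=|u|^{2\sigma}u$ and $D=-i\partial$. On $L^2(\mathbb R^2)$ put
$$H_\varepsilon=\tfrac12\big(D_x^2+(x+\varepsilon D_y)^2\big),\qquad H=H_0 .$$
The model of [RS] and its formal limit are
$$i\partial_t\psi^\varepsilon=\varepsilon^{-2}H_\varepsilon\psi^\varepsilon+\lambda(\varepsilon x,y)N(\psi^\varepsilon),\qquad \psi^\varepsilon(0)=\psi_0,\tag{1}$$
$$i\partial_t\phi=\lambda(0,y)F_{\rm av}(\phi),\qquad\phi(0)=\psi_0,\tag{2}$$
where $\lambda$ is real and
$$F_{\rm av}(f)=\frac1{2\pi}\int_0^{2\pi}e^{i\theta H}N(e^{-i\theta H}f)\,d\theta .$$
We have set the field constant $b$ of [RS] equal to $1$. Any $b\neq0$ reduces to this case by rescaling $t,x,y$ and reflecting $y$. We do not normalize the mass.

For real $s\ge0$, define $\Sigma^s$ by the norm
$$\|f\|_s=\|\Lambda^sf\|_{L^2},\qquad \Lambda=(2H+D_y^2)^{1/2}\ge1 .$$
For integer $s$ these are the spaces of [RS], and $\Sigma^1$ is the energy space. Set
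$$\operatorname{Err}_\varepsilon(\psi_0,T)=\sup_{0\le t\le T}\big\|\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)\big\|_{0}.$$

### Previous results

To my knowledge, the best results on this limit are those of [RS]. For fixed $T$ below the lifespan $T_{\max}$ of $\phi$, they are:

- $\operatorname{Err}_\varepsilon=O(\varepsilon)$ for $\psi_0\in\Sigma^{15}$;
- $\operatorname{Err}_\varepsilon\to0$, without a rate, for $\psi_0\in\Sigma^2$ and $\lambda\in W^{15,\infty}$.

The optimal regularity for a rate is posed there as an open problem.

For a three-dimensional model in the symmetric gauge, Frank, Méhats and Sparber [FMS] obtained $O(\varepsilon^2)$ with two derivatives. Kawakami [K1] obtained $O(\varepsilon)$ in its energy space for $\sigma\le2$, leaving optimality open. He also proved global estimates for small cubic solutions [K2], using dispersion along the field. These works filter with the full Landau Hamiltonian and confine the data in both directions transverse to the field. They do not cover (1)–(2); see the discussion in [RS].

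For fixed $y$, (2) is the resonant system of the one-dimensional oscillator. Its conservation laws and its global theory for $\sigma=1,2$ appear in Fennell [F].

### New results

Call $s$ **admissible** if
$$s>\tfrac12\quad\text{and}\quad s\ge1-\tfrac1\sigma ,$$
and put $\alpha=\min(s/2,1)$.

**Theorem 1.** Let $s$ be admissible, $\lambda\in C_b^{\lceil s\rceil}(\mathbb R^2;\mathbb R)$ and $\|\psi_0\|_s\le R$.

1. Equation (2) has a unique maximal solution $\phi\in C^1([0,T_{\max});\Sigma^s)$, depending continuously on $\psi_0$. If $\sigma\le2$ or $s\ge3/2$, then $T_{\max}=\infty$.
2. Let $T<T_{\max}$. For small $\varepsilon$, (1) has a unique solution in $C([0,T];\Sigma^s)\cap L^{2\sigma}([0,T];L^\infty)$, and
$$\operatorname{Err}_\varepsilon(\psi_0,T)\le C\varepsilon^\alpha,\qquad \sup_{t\le T}\|\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)\|_s\to0 .$$
3. There is $c_0=c_0(\sigma,s,\lambda)>0$ such that, for $T\le c_0R^{-2\sigma}$, we have $T<T_{\max}$, and both $C$ and the allowed range of $\varepsilon$ are uniform on the ball $\|\psi_0\|_s\le R$. If $\sigma\le2$ or $s\ge3/2$, they are uniform on this ball for every fixed $T$.
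4. If $s\ge3/2$, there is $K=K(\sigma,s,\lambda,R)$ such that, whenever $\varepsilon\le e^{-K(1+T)}$, the solution exists on $[0,T]$ and
$$\operatorname{Err}_\varepsilon(\psi_0,T)\le e^{K(1+T)}\varepsilon^\alpha .$$

In particular, $\Sigma^{15}$ can be replaced by $\Sigma^2$, on every bounded time interval. The energy space gives the rate $\varepsilon^{1/2}$ for every $\sigma$.

For the converse, let $\lambda$ be constant and define the worst error on a ball:
$$\mathcal E_\varepsilon(s,R,T)=\sup\{\operatorname{Err}_\varepsilon(\psi_0,T):\psi_0\in\mathcal S(\mathbb R^2),\ \|\psi_0\|_s\le R\}.$$
Here $\phi$ is global by Theorem 1. We set the error equal to $\infty$ if the $\Sigma^2$ solution of (1) does not exist on $[0,T]$.

**Theorem 2.** Let $\lambda$ be constant and $R,T>0$.

1. *The exponent is exact.* If $s$ is admissible, then $\mathcal E_\varepsilon(s,R,T)\ge c\varepsilon^\alpha$ for small $\varepsilon$. There is also a single datum in $\Sigma^s$ whose error is not $O(\varepsilon^{\alpha'})$ for any $\alpha'>\alpha$, on any interval $[0,T]$ with $0<T<T_{\max}$.
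2. *The condition $s>1/2$ is needed.* Let $\lambda\ne0$, $0\le s\le1/2$ and $\nu>0$. If $(\sigma,s)\neq(1,1/2)$, then $\mathcal E_\varepsilon(s,R,T)\ge\varepsilon^\nu$ for small $\varepsilon$. If $(\sigma,s)=(1,1/2)$, the same holds provided $|\lambda|TR^2\ge C(\nu)$.
3. *The condition $s\ge1-1/\sigma$ is needed.* If $\lambda<0$ and $0\le s<1-1/\sigma$, then $\mathcal E_\varepsilon(s,R,T)=\infty$ for every $\varepsilon\in(0,1]$.
4. *The logarithmic time scale is optimal for power rates.* Let $\lambda\neq0$ and $s\ge0$. There is $C_*=C_*(\sigma,s,\lambda,R)$ such that, for every $\nu>0$ and small $\varepsilon$,
$$\mathcal E_\varepsilon(s,R,C_*|\log\varepsilon|)\ge\varepsilon^\nu .$$

Thus the threshold is sharp for focusing equations of every degree, and for both signs in the cubic and quintic cases.

Some questions remain open. I do not decide the defocusing range $\sigma\ge3$, $1/2<s<1-1/\sigma$, or short times at $(\sigma,s)=(1,1/2)$. Parts 2–4 of Theorem 2 concern uniform estimates on balls, and parts 2 and 4 do not exclude convergence slower than every power.

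### Method

We conjugate $H_\varepsilon$ exactly to $H$ and prove a Strichartz estimate that is uniform as the dispersion in $y$ disappears. Sampled once per cyclotron period, (1) is then an Euler scheme with no loss of derivatives. This is the viewpoint of stroboscopic averaging [CMMZ].

Parts 2 and 4 of Theorem 2 rest on an instability of Landau-gauge condensates. In the cubic case its linear mechanism is known in physics and has been observed [SS, M]. We prove a nonlinear version for (1), for every $\sigma$ and for localized data, using Grenier's method of high-order approximate solutions [Gr]. Part 3 uses Glassey's virial argument [Gl].

## 2. Linear estimates

In Sections 2–4, implicit constants depend only on $\sigma$, $\lambda$ and the regularity indices. Let $I=[0,2\pi]$, and let $\chi_n$ be the normalized Hermite functions, so that $H\chi_n=(n+\frac12)\chi_n$.

We use four standard facts. For $s\ge0$,
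$$\|f\|_s\simeq\|f\|_{H^s(\mathbb R^2)}+\||x|^sf\|_{L^2},\tag{3}$$
$$\|fg\|_s\lesssim\|f\|_{L^\infty}\|g\|_s+\|g\|_{L^\infty}\|f\|_s,\tag{4}$$
$$\|f\|_{L^\infty}\lesssim\|f\|_0^{1/2}\|f\|_2^{1/2},\tag{5}$$
$$\|e^{-i\theta H}v\|_{L^4(I;L^\infty(\mathbb R))}\lesssim\|v\|_{L^2(\mathbb R)}.\tag{6}$$
The equivalence (3) follows from its one-dimensional version [YZ, Lemma 2.4]. Estimate (4) follows from (3) and the product estimate in $H^s\cap L^\infty$. It also holds in one dimension for the spaces $\mathcal H^s=\operatorname{Dom}H^{s/2}\subset L^2(\mathbb R)$. Estimate (5) is Agmon's inequality. Estimate (6) is the Strichartz estimate given by Mehler's formula.

For $0\le\varepsilon\le1$ set
$$U_\varepsilon=e^{i\varepsilon D_xD_y},\qquad S_\varepsilon(\theta)=e^{-i\theta(H_\varepsilon-1/2)} .$$
After the Fourier transform $y\to\eta$, the operator $U_\varepsilon$ is the translation $x\mapsto x+\varepsilon\eta$. Hence
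$$H_\varepsilon=U_\varepsilon HU_\varepsilon^*,\qquad S_\varepsilon=U_\varepsilon S_0U_\varepsilon^*,\qquad S_\varepsilon(2\pi)=1 .$$

**Lemma 3.** For every $s\ge0$, uniformly in $\theta$ and $\varepsilon$,
$$\|S_\varepsilon(\theta)f\|_s\lesssim\|f\|_s,\qquad \|(S_\varepsilon-S_0)(\theta)f\|_0\lesssim\varepsilon^{\min(s/2,1)}\|f\|_s .\tag{7}$$
Moreover,
$$\|(S_\varepsilon-S_0)(\pi)f\|_0=2\|\sin(\varepsilon D_xD_y)f\|_0 .\tag{8}$$

*Proof.* The operators $U_\varepsilon^{\pm1}$ preserve the $H^s$ norm, and $|x\pm\varepsilon\eta|^s\lesssim|x|^s+|\eta|^s$. By (3) they are uniformly bounded on $\Sigma^s$. Since $S_0$ commutes with $\Lambda$, the first bound follows.

For the second, write
$$S_\varepsilon-S_0=(U_\varepsilon-1)S_0U_\varepsilon^*+S_0(U_\varepsilon^*-1)$$
and use $|e^{i\varepsilon\xi\eta}-1|\le2(\varepsilon(\xi^2+\eta^2))^{\min(s/2,1)}$.

Finally, $S_0(\pi)$ is the reflection $P:x\mapsto-x$, and $U_\varepsilon P=PU_\varepsilon^*$. Thus $(S_\varepsilon-S_0)(\pi)=P(U_\varepsilon^{-2}-1)$, which gives (8). ∎

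Define
$$X=C(I;\Sigma^s)\cap L^{2\sigma}(I;L^\infty),\qquad [f]_\varepsilon=\|S_\varepsilon(\cdot)f\|_{L^{2\sigma}(I;L^\infty(\mathbb R^2))}.$$

**Lemma 4.** Let $s$ be admissible. Then, uniformly in $\varepsilon\in[0,1]$,
$$[f]_\varepsilon\lesssim\|f\|_s.\tag{9}$$
Also $S_\varepsilon f\to S_0f$ in $X$ as $\varepsilon\to0$, uniformly on compact subsets of $\Sigma^s$. If some $r<s$ is admissible, then for some $\nu_0>0$,
$$\big|[f]_\varepsilon-[f]_0\big|\lesssim\varepsilon^{\nu_0}\|f\|_s .\tag{10}$$

*Proof.* Let $\|v\|_W=\int\|\hat v(\cdot,\eta)\|_{L^\infty_x}d\eta$, where the Fourier transform is in $y$. This norm controls $L^\infty$ and is invariant under $U_\varepsilon$. With $g=U_\varepsilon^*f$ and $q=2\sigma$, it therefore suffices to prove
$$\|S_0g\|_{L^q(I;W)}\lesssim\|g\|_s .$$

For $j\ge0$ put $g_j=\mathbf 1_{[2^j,2^{j+1})}(\Lambda)g$ and $a_j(\theta)=\|S_0(\theta)g_j\|_W$. We have $|\eta|\le2^{j+1}$ on the support of $\hat g_j$. By Minkowski's inequality, (6) and Cauchy–Schwarz in $\eta$,
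$$\|a_j\|_{L^4}\lesssim2^{j/2}\|g_j\|_0.$$
Using $\|v\|_{L_x^\infty}^2\le\|v\|_{L_x^2}\|\partial_xv\|_{L_x^2}$ in place of (6) gives $\|a_j\|_{L^\infty}\lesssim2^j\|g_j\|_0$. Hence
$$\|a_j\|_{L^p}\lesssim2^{j(1-2/p)}\|g_j\|_0\qquad(4\le p\le\infty).$$

If $q\le4$, take $p=4$ and sum in $j$, using $s>1/2$.

If $q\ge6$, put $c_j=2^{j(1-2/q)}\|g_j\|_0$, so that $\|c\|_{\ell^2}\lesssim\|g\|_s$. Expand $(\sum a_j)^q$. In each term, estimate the factor of lowest index in $L^{2q}$, the factor of highest index in $L^{2q/3}$, and the others in $L^q$. All these exponents are at least $4$, so
$$\int_I\Big(\sum_ja_j\Big)^q\lesssim\|c\|_{\ell^\infty}^{q-2}\sum_{j\le k}(1+k-j)^{q-2}2^{-(k-j)/q}c_jc_k\lesssim\|c\|_{\ell^2}^q .$$
This proves (9).

For Schwartz $f$, interpolating the two bounds in (7) gives $S_\varepsilon f\to S_0f$ in $C(I;\Sigma^m)$ for every $m$. Density and the uniform bounds give the asserted convergence in $X$.

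For (10), split $f$ spectrally at $\Lambda=\varepsilon^{-1/8}$. By (9) with index $r$, the high part contributes $O(\varepsilon^{(s-r)/8}\|f\|_s)$. By (5) and (7), the low part satisfies
$$\|(S_\varepsilon-S_0)f_{\rm low}\|_{L^\infty}\lesssim\varepsilon^{1/2}\|f_{\rm low}\|_2\le\varepsilon^{1/4}\|f\|_0 .\qquad∎$$

## 3. One cyclotron period

Let $s$ be admissible and $\lambda_\varepsilon(x,y)=\lambda(\varepsilon x,y)$. Multiplication by $\lambda_\varepsilon$ is uniformly bounded on $\Sigma^s$, by (3) and interpolation. It converges strongly to multiplication by $\lambda_0$, as one checks on $C_c^\infty$. Since $|\lambda_\varepsilon-\lambda_0|\lesssim\min(1,\varepsilon|x|)$,
$$\|(\lambda_\varepsilon-\lambda_0)f\|_0\lesssim\varepsilon^\alpha\|f\|_s.\tag{11}$$

By (4) and Hölder's inequality,
$$\|N(v)\|_s\lesssim\|v\|_{L^\infty}^{2\sigma}\|v\|_s,\qquad \|N(v)-N(w)\|_0\lesssim(\|v\|_{L^\infty}+\|w\|_{L^\infty})^{2\sigma}\|v-w\|_0,\tag{12}$$
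$$\|N(v)-N(w)\|_{L^1(I;\Sigma^s)}\lesssim(\|v\|_X+\|w\|_X)^{2\sigma}\|v-w\|_X .\tag{13}$$
With Gronwall's lemma, (12) gives uniqueness for (1) in the class of Theorem 1. It also shows that higher regularity persists while the $L^{2\sigma}_tL^\infty$ norm is finite.

Define
$$G_\varepsilon(f)=\frac1{2\pi}\int_IS_\varepsilon(-\theta)\lambda_\varepsilon N(S_\varepsilon(\theta)f)\,d\theta .$$
Then $G_0=\lambda_0F_{\rm av}$.

**Lemma 5.** Uniformly in $\varepsilon\in[0,1]$:

- (a) $\|G_\varepsilon(f)\|_s\lesssim[f]_\varepsilon^{2\sigma}\|f\|_s$.
- (b) $\|G_\varepsilon(f)-G_\varepsilon(g)\|_0\lesssim([f]_\varepsilon+[g]_\varepsilon)^{2\sigma}\|f-g\|_0$.
- (c) $\|G_\varepsilon(f)-G_\varepsilon(g)\|_s\lesssim(\|f\|_s+\|g\|_s)^{2\sigma}\|f-g\|_s$.
- (d) $\|G_\varepsilon(f)-G_0(f)\|_0\lesssim\varepsilon^\alpha\|f\|_s^{2\sigma+1}$.

Moreover, $G_\varepsilon\to G_0$ in $\Sigma^s$, uniformly on compact sets.

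*Proof.* Parts (a)–(c) follow from (7), (9), (12) and (13).

Write $S_\varepsilon^*=S_\varepsilon(-\theta)$. The difference $G_\varepsilon(f)-G_0(f)$ is the average of
$$S_\varepsilon^*\lambda_\varepsilon\big(N(S_\varepsilon f)-N(S_0f)\big)+S_\varepsilon^*(\lambda_\varepsilon-\lambda_0)N(S_0f)+(S_\varepsilon^*-S_0^*)\lambda_0N(S_0f).$$
Estimates (7), (9), (11) and (12) give (d).

In $L^1(I;\Sigma^s)$, the first term tends to zero by (13) and Lemma 4. The other two tend to zero by strong convergence and dominated convergence. Part (c) makes the convergence uniform on compact sets. ∎

Put $h=2\pi\varepsilon^2$. For $\Psi(\theta)=e^{i\theta/2}\psi^\varepsilon(\varepsilon^2\theta)$, equation (1) with datum $f$ reads
$$\Psi(\theta)=S_\varepsilon(\theta)f-i\varepsilon^2\int_0^\theta S_\varepsilon(\theta-\theta')\lambda_\varepsilon N(\Psi(\theta'))\,d\theta'.\tag{14}$$

**Lemma 6.** There is $c>0$ such that, if $\varepsilon^2\|f\|_s^{2\sigma}\le c$, then (14) has a solution in $X$ with
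$$\|\Psi-S_\varepsilon f\|_X\lesssim h\|f\|_s^{2\sigma+1},\qquad \|\Psi(2\pi)-f+ihG_\varepsilon(f)\|_s\lesssim h^2\|f\|_s^{4\sigma+1}.$$

*Proof.* By (7), (9) and Minkowski's inequality, the Duhamel operator maps $L^1(I;\Sigma^s)$ to $X$ with a uniform bound. By (13), the right side of (14) is a contraction on a ball of radius $C\|f\|_s$ in $X$. This gives existence and the first estimate.

For the second, set $\theta=2\pi$ in (14) and replace $\Psi$ by $S_\varepsilon f$ in the integral. The result is $f-ihG_\varepsilon(f)$. The error is bounded by (13) and the first estimate. ∎

## 4. Proof of Theorem 1

By Lemma 5(c), (2) is an ODE in $\Sigma^s$ whose vector field is Lipschitz on bounded sets. This gives the local assertions of part 1. By Lemma 5(a),
$$\|\phi(t)\|_s\le\|\psi_0\|_s\exp\Big(C\int_0^t[\phi(t')]_0^{2\sigma}dt'\Big).\tag{15}$$
So the solution continues as long as $[\phi]_0$ is bounded.

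### 4.1 Global existence

Write $f=\sum f_n(y)\chi_n(x)$. For $s>1/2$, Cauchy–Schwarz gives
$$|f_n(y)|^2\lesssim(2n+1)^{1/2-s}\int(2n+1+\eta^2)^s|\hat f_n(\eta)|^2d\eta .$$
Summing in $n$,
$$\sup_y\|f(\cdot,y)\|_{\mathcal H^{s-1/2}}\lesssim\|f\|_s.\tag{16}$$

*The case $s\ge3/2$.* The map $F_{\rm av}$ is continuous on the algebra $\mathcal H^1$. By (16) and density, restriction to a fixed $y$ commutes with $F_{\rm av}$. Thus each fibre $\phi(\cdot,\cdot,y)$ is a $C^1$ solution, with values in $\mathcal H^1$, of $i\dot f=\lambda_0(y)F_{\rm av}(f)$.

For $f\in\mathcal S(\mathbb R)$ and $v=S_0(\theta)f$, we have $\operatorname{Im}\langle N(v),v\rangle=0$. Also $\operatorname{Im}\langle N(v),Hv\rangle$ is a constant multiple of $\partial_\theta\int|v|^{2\sigma+2}dx$, so it has mean zero. By density, for all $f\in\mathcal H^1$,
$$\operatorname{Im}\langle F_{\rm av}(f),f\rangle=\operatorname{Im}\langle H^{1/2}F_{\rm av}(f),H^{1/2}f\rangle=0 .$$
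Therefore, for every $y$,
$$\|\phi(t,\cdot,y)\|_{L^2_x}\ \text{ and }\ \|H^{1/2}\phi(t,\cdot,y)\|_{L^2_x}\ \text{ are independent of }t.\tag{17}$$
Since $S_0$ is an isometry of $\mathcal H^1\subset L^\infty(\mathbb R)$, we obtain
$$[\phi(t)]_0\lesssim R\quad\text{for all }t.\tag{18}$$
Hence $T_{\max}=\infty$.

*The case $\sigma\le2$.* Fix $1/2<r<\min(s,1)$. By (6) and the one-dimensional form of (4),
$$\|F_{\rm av}(f)-F_{\rm av}(g)\|_{L^2_x}\lesssim(\|f\|_{L^2_x}+\|g\|_{L^2_x})^{2\sigma}\|f-g\|_{L^2_x},$$
$$\|F_{\rm av}(f)\|_{\mathcal H^r}\lesssim\|f\|_{L^2_x}^{2\sigma}\|f\|_{\mathcal H^r}.$$
As above, each fibre conserves its $L_x^2$ norm, which is $O(R)$ by (16). Now use
$$\|f\|_r^2\simeq\int\|f(\cdot,y)\|_{\mathcal H^r}^2dy+\iint\frac{\|f(\cdot,y)-f(\cdot,y')\|^2_{L^2_x}}{|y-y'|^{1+2r}}\,dy\,dy'.$$
It gives $\|G_0(\phi)\|_r\lesssim R^{2\sigma}\|\phi\|_r$. By Gronwall's lemma and (9),
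$$[\phi(t)]_0\lesssim\|\phi(t)\|_r\le Re^{CR^{2\sigma}t}.\tag{19}$$
Again $T_{\max}=\infty$, and part 1 is proved.

### 4.2 The discrete comparison

Let
$$u_k=\Psi(2\pi k),\qquad\phi_k=\phi(kh),\qquad d_k=u_k-\phi_k ,$$
so that $d_0=0$. Suppose that $B\ge1$ bounds both $\|u_k\|_s$ and $\|\phi\|_s$ on $[kh,(k+1)h]$, and that $\varepsilon^2B^{2\sigma}\le c$.

Lemma 6 continues $\psi^\varepsilon$ to time $(k+1)h$. Lemma 5(c) gives
$$\phi_{k+1}=\phi_k-ihG_0(\phi_k)+O_{\Sigma^s}(h^2B^{4\sigma+1}).$$
By Lemmas 5 and 6 we obtain
$$\|u_{k+1}\|_s\le\big(1+Ch[u_k]_\varepsilon^{2\sigma}+Ch^2B^{4\sigma}\big)\|u_k\|_s,\tag{20}$$
$$\|d_{k+1}\|_s\le(1+ChB^{2\sigma})\|d_k\|_s+h\|(G_\varepsilon-G_0)(\phi_k)\|_s+Ch^2B^{4\sigma+1},\tag{21}$$
$$\|d_{k+1}\|_0\le\big(1+Ch([u_k]_\varepsilon+[\phi_k]_\varepsilon)^{2\sigma}\big)\|d_k\|_0+Ch\varepsilon^\alpha B^{4\sigma+1}.\tag{22}$$
At the intermediate times $t=kh+\varepsilon^2\theta$, $\theta\in I$,
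$$e^{it/(2\varepsilon^2)}\big(\psi^\varepsilon(t)-e^{-itH/\varepsilon^2}\phi(t)\big)=S_\varepsilon(\theta)d_k+(S_\varepsilon-S_0)(\theta)\phi_k+O_{\Sigma^s}(hB^{2\sigma+1}).\tag{23}$$

*Proof of part 2.* Choose $T<T'<T_{\max}$, take $h<T'-T$, and let $B=1+\sup_{[0,T']}\|\phi\|_s$. The set $\phi([0,T'])$ is compact, so the last two terms of (21) are $h\cdot o(1)$, uniformly in $k$.

As long as $\|u_k\|_s\le B$, the discrete Gronwall lemma gives $\|d_{k+1}\|_s=o(1)$, uniformly for $kh\le T$. For small $\varepsilon$ this implies $\|u_{k+1}\|_s\le B$, so the induction continues up to $T$. Then (22) and (9) give $\|d_k\|_0\le C\varepsilon^\alpha$. Both conclusions follow from (23), (7) and Lemma 4.

*Part 3 for short times.* If $c_0$ is small, (9) and (15) keep $\|\phi(t)\|_s\le2R$ for $t\le2c_0R^{-2\sigma}$. For $\varepsilon\le\varepsilon(R)$, (9) and (20) give the same bound for $u_k$ on this interval. Apply (22) and (23) with $B=1+2R$.

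### 4.3 Long times

Suppose $\sigma\le2$ or $s\ge3/2$. Then some $r<s$ is admissible. We may assume $R\ge1$. Let $M$ be the bound for $[\phi]_0$ on $[0,T+1]$ given by (18) or (19). Set
$$L=C_1(M+1)^{2\sigma},\qquad B=Re^{L(T+1)},$$
and assume $\varepsilon\le B^{-C_2}$. Here $C_1$, and then $C_2$, are large constants depending only on $\sigma,s,r,\lambda$.

By (15) and (10), $\|\phi\|_s\le B$ and $[\phi]_\varepsilon\le M+\frac12$ on $[0,T+1]$. We claim that, for $kh\le T$,
$$\|u_k\|_s\le Re^{Lkh},\qquad[u_k]_\varepsilon\le M+1 .$$
This holds for $k=0$. If it holds up to $k$, then (20) gives the first bound for $k+1$. Summing (22) gives
$$\|d_{k+1}\|_0\lesssim\varepsilon^\alpha B^{4\sigma+2}.$$
By (9) with index $r$ and interpolation,
$$[d_{k+1}]_\varepsilon\lesssim(\varepsilon^\alpha B^{4\sigma+2})^{1-r/s}B^{r/s}.$$
For large $C_2$ this gives $[d_{k+1}]_\varepsilon\le\frac12$, which proves the claim.

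By (23), $\operatorname{Err}_\varepsilon(\psi_0,T)\lesssim B^{4\sigma+2}\varepsilon^\alpha$. This completes part 3. If $s\ge3/2$, then $M$ is independent of $T$ by (18), and part 4 follows. ∎

## 5. Proof of Theorem 2, parts 1 and 3

*Part 1.* Take $k=0$ and $\theta=\pi$ in (23), and use (8). For $\|\psi_0\|_s\le R$ and small $\varepsilon$,
$$\operatorname{Err}_\varepsilon(\psi_0,T)\ge2\|\sin(\varepsilon D_xD_y)\psi_0\|_0-C_R\varepsilon^2.\tag{24}$$
By Fatou's lemma, every nonzero datum satisfies
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\operatorname{Err}_\varepsilon(\psi_0,T)\ge2\|\partial_x\partial_y\psi_0\|_{L^2}\in(0,\infty].$$
This settles $s\ge2$.

For $s<2$, fix a nonzero Schwartz function $g$ whose two-dimensional Fourier transform is supported in the ball of radius $1/2$. The functions
$$g_k=k^{-s}e^{ik(x+y)}g,\qquad k\ge1,$$
are bounded in $\Sigma^s$. For $k=\varepsilon^{-1/2}$ we have $\varepsilon\xi\eta\to1$ on the Fourier support of $g_k$. Applying (24) to a small fixed multiple of $g_k$ gives $\mathcal E_\varepsilon\ge c\varepsilon^{s/2}$.

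For a single datum take $\psi_0=\sum_{j\ge1}j^{-2}g_{2^j}$. The Fourier supports are disjoint, so (24) gives $\operatorname{Err}_\varepsilon\ge cj^{-2}\varepsilon^{s/2}$ at $\varepsilon=4^{-j}$ for large $j$.

*Part 3.* Fix $\varepsilon$, and suppose that a Schwartz datum has a $\Sigma^2$ solution on $[0,T]$. This solution is bounded, and $[H_\varepsilon,y]=-i\varepsilon(x+\varepsilon D_y)$. The usual cutoff argument therefore gives $y\psi^\varepsilon\in C([0,T];L^2)$.

Put
$$\theta=t/\varepsilon^2,\qquad Y=y/\varepsilon,\qquad Z=(x,Y),\qquad \mathcal L=xD_Y-YD_x .$$
Since $e^{i\theta\mathcal L/2}$ is a rotation, $w=e^{i\theta\mathcal L/2}(e^{ixY/2}\psi^\varepsilon)$ solves
$$i\partial_\theta w=-\tfrac12\Delta_Zw+\tfrac18|Z|^2w+\varepsilon^2\lambda N(w).$$
Let $V=\int|Z|^2|w|^2$. The conserved energy and the virial identity are
$$E=\tfrac12\|\nabla w\|_{L^2}^2+\tfrac18V+\frac{\varepsilon^2\lambda}{\sigma+1}\int|w|^{2\sigma+2},$$
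$$V''=2\|\nabla w\|_{L^2}^2-\tfrac12V+\frac{4\sigma\varepsilon^2\lambda}{\sigma+1}\int|w|^{2\sigma+2}\le4E,$$
where the inequality uses $\lambda<0$.

Choose $1/\sigma<p<1-s$ and a nonzero real $f\in C_c^\infty(\mathbb R^2)$. Take $w(0)=\rho^{-p}f(Z/\rho)$. Then $V'(0)=0$, and as $\rho\to0$,
$$\|\psi_0\|_s\le C_\varepsilon\rho^{1-s-p}\to0,\qquad V(0)\to0,\qquad E\to-\infty .$$
The last limit holds because the negative term, of size $\rho^{2-2p\sigma-2p}$, dominates the kinetic term, of size $\rho^{-2p}$. For small $\rho$ we get $V(T/\varepsilon^2)<0$, a contradiction. ∎

## 6. Instability at the magnetic length

Define
$$\omega=\int\chi_0^{2\sigma+2}dx,\qquad\kappa^2=\frac{\sigma+1}{\sigma}\log(\sigma+1),\qquad\gamma=\sigma\omega e^{-\kappa^2}.$$

**Proposition 7.** Let $\lambda\ne0$ be constant, $s\ge0$ and $0<\nu<1/2$. Let $A$, $\ell$ and $a\in C_c^\infty(\mathbb R;[0,1])$ depend on $\varepsilon$, subject to
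$$|\log\varepsilon|^{-1}\le A\le|\log\varepsilon|,\qquad\varepsilon^{1/4}\le\ell\le1,$$
$$a=1\text{ on }[-1,1],\qquad\operatorname{supp}a\subset[-2/\ell,2/\ell].$$
Assume that each derivative of $a$ is bounded uniformly in $\varepsilon$. Put
$$t_*=\frac{(s+1-\nu)|\log\varepsilon|}{\gamma|\lambda|A^{2\sigma}}.$$
Then, for small $\varepsilon$, there is a Schwartz datum $\psi_0$ whose solution exists on $[0,t_*]$ and which satisfies
$$\|\psi_0-A\chi_0(x)a(y/\ell)\|_s\le CA\varepsilon^{3/4}\ell^{-s},\qquad\operatorname{Err}_\varepsilon(\psi_0,t_*)\ge cA\ell^{1/2}\varepsilon^\nu .\tag{25}$$

*Proof.* **Step 1: two scales.** Put
$$\mu=\operatorname{sign}\lambda,\qquad\tau=|\lambda|A^{2\sigma}t,\qquad\zeta=y/\ell,\qquad Y=y/\varepsilon,$$
$$z_1=\varepsilon/\ell,\qquad z_2=\varepsilon^2|\lambda|A^{2\sigma},\qquad z_3=\varepsilon^{s+1}.$$
Substitute
$$\psi=Ae^{-it/(2\varepsilon^2)}u(\tau,x,\zeta,Y)\tag{26}$$
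into (1). The residual is $A\varepsilon^{-2}e^{-it/(2\varepsilon^2)}\mathcal R(u)$, where
$$\mathcal R(u)=z_2\big(i\partial_\tau u-\mu N(u)\big)-\mathcal K_{z_1}u,\qquad \mathcal K_{z_1}=\tfrac12\big(D_x^2+(x+D_Y+z_1D_\zeta)^2-1\big).$$
We first solve $\mathcal R(u)=0$ in formal power series in $z=(z_1,z_2,z_3)$. The variable $z_3$ will enter through the initial datum.

For $j\ge0$, let $\mathcal C_j$ be the class of smooth functions
$$\sum_{|m|\le j}w_m(\tau,x,\zeta)e^{im\kappa Y}$$
that vanish for $\zeta\notin\operatorname{supp}a$ and satisfy the following bounds. For every $k$ and every multi-index $\mathbf b$ there is $C$, independent of $\varepsilon$, with
$$|x^k\partial_{\tau,x,\zeta}^{\mathbf b}w_m|\le C(1+\tau)^Ce^{j\gamma\tau}\qquad(\tau\ge0).$$
These classes are stable under differentiation, conjugation and multiplication by $x$. Also $\mathcal C_j\mathcal C_k\subset\mathcal C_{j+k}$.

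On the $m$-th harmonic, $\mathcal K_0$ is a translate of $H-\frac12$. Its kernel there is spanned by
$$\varphi_m=\chi_0(x+m\kappa)e^{im\kappa Y}.$$
Let $\Pi$ be the orthogonal projection onto these kernels. The reduced resolvent of the oscillator is continuous on $\mathcal S(\mathbb R)$. Hence $\Pi$ and $\mathcal K_0^{-1}(1-\Pi)$ preserve each $\mathcal C_j$.

**Step 2: the formal solution.** The formal series $\mathcal U=\exp(iz_1D_xD_\zeta)$ satisfies $\mathcal K_{z_1}\mathcal U=\mathcal U\mathcal K_0$. Write $u=\mathcal Uv$ and $\mathcal N(v)=\mathcal U^{-1}N(\mathcal Uv)$. It suffices to solve
$$\mathcal K_0v=z_2(1-\Pi)\big(i\partial_\tau v-\mu\mathcal N(v)\big),\qquad i\partial_\tau\Pi v=\mu\Pi\mathcal N(v).\tag{27}$$
We construct $v=\sum_{p\in\mathbb N_0^3}z^pv_p$ with $v_p\in\mathcal C_{p_3}$, by induction on $|p|$. At order zero take
$$v_0=a(\zeta)e^{-i\mu\omega a(\zeta)^{2\sigma}\tau}\chi_0(x).$$

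Let $p\ne0$. Because of the factor $z_2$, the first equation in (27) determines $(1-\Pi)v_p\in\mathcal C_{p_3}$ from earlier coefficients.

The coefficient of $z^p$ in $\mathcal N(v)$ is
$$(\sigma+1)|v_0|^{2\sigma}v_p+\sigma|v_0|^{2\sigma-2}v_0^2\,\overline{v_p}$$
plus a finite sum of products of derivatives of earlier coefficients and their conjugates. In each product the third indices add up to $p_3$, so this sum lies in $\mathcal C_{p_3}$.

Write
$$\Pi v_p=e^{-i\mu\omega a^{2\sigma}\tau}\sum_{|m|\le p_3}c_m(\tau,\zeta)\varphi_m.$$
We use the Gaussian integrals
$$\int\chi_0^{2\sigma}\chi_0(x+k)^2dx=\omega e^{-\sigma k^2/(\sigma+1)},\qquad\int\chi_0^{2\sigma}\chi_0(x+k)\chi_0(x-k)\,dx=\omega e^{-k^2}.$$
With our choice of $\kappa$, the second equation in (27) becomes
$$i\partial_\tau c_m=\mu a^{2\sigma}\big(\beta_mc_m+\gamma_m\overline{c_{-m}}\big)+f_m,\tag{28}$$
$$\beta_m=\omega\big((\sigma+1)^{1-m^2}-1\big),\qquad\gamma_m=\sigma\omega e^{-m^2\kappa^2}.$$
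Here the $f_m$ are already known and obey the bounds of $\mathcal C_{p_3}$.

For the pair $(c_m,\overline{c_{-m}})$, the homogeneous propagator is $\exp(\tau a^{2\sigma}M_m)$, where
$$M_m=-i\mu\begin{pmatrix}\beta_m&\gamma_m\\-\gamma_m&-\beta_m\end{pmatrix},\qquad M_m^2=(\gamma_m^2-\beta_m^2)\,\mathrm{Id}.$$
Since $\beta_0=\gamma_0$, the propagator is $O(1+\tau)$ for $m=0$. For $m\ne0$ we have $\gamma_m\le\gamma$ and $0\le a\le1$, so it is $O((1+\tau)e^{\gamma\tau})$. Derivatives in $\tau$ and $\zeta$ cost only powers of $1+\tau$. Nonzero $m$ occur only when $p_3\ge1$. By Duhamel's formula, solving (28) with zero initial data therefore gives $\Pi v_p\in\mathcal C_{p_3}$.

We use zero initial data in (28) for every $p$ except $(0,0,1)$. For that index, $(1-\Pi)v_p=0$ and $f_m=0$. Since $\beta_{\pm1}=0$ and $\gamma_{\pm1}=\gamma$, we may take the growing solution
$$v_{(0,0,1)}=a\,e^{(\gamma-i\mu\omega)a^{2\sigma}\tau}e^{-i\mu\pi/4}(\varphi_1+\varphi_{-1})\in\mathcal C_1.\tag{29}$$

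Thus $u=\mathcal Uv=\sum z^pu_p$ solves $\mathcal R(u)=0$ formally. It satisfies $u_p\in\mathcal C_{p_3}$, $u_0=v_0$ and $u_{(0,0,1)}=v_{(0,0,1)}$.

**Step 3: the approximate solution.** Let $u^{[n]}=\sum_{|p|\le n}z^pu_p$, where $n\ge1$ is fixed below. Define $\psi_{\rm app}$ from $u^{[n]}$ by (26). It is supported in $|y|\le2$.

The time $t_*$ corresponds to $\tau_*=(s+1-\nu)|\log\varepsilon|/\gamma$. We have $z_3e^{\gamma\tau_*}=\varepsilon^\nu$ and, for small $\varepsilon$, $z_1,z_2\le\varepsilon^{3/4}$. So for $w\in\mathcal C_{p_3}$ and $\tau\le\tau_*$,
$$z^pw=O\big(|\log\varepsilon|^C\varepsilon^{\frac34(p_1+p_2)+\nu p_3}\big),\tag{30}$$
with any weight in $x$ and any derivatives in $\tau,x,\zeta,Y$.

The residual $\mathcal R(u^{[n]})$ is a finite sum of such terms with $|p|>n$. Also $\|\chi_0\|_{L^\infty}<1$. Hence, for small $\varepsilon$ depending on $n$, the following hold on $[0,t_*]$:

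- $\|\psi_{\rm app}\|_{L^\infty}\le A$ and $\|\psi_{\rm app}\|_2\le\varepsilon^{-3}$;
- the residual of $\psi_{\rm app}$ in (1) has $L^2$ norm at most $\varepsilon^{\nu n-2}$.

Set $\psi_0=\psi_{\rm app}(0)$. The terms with $p\ne0$ and $p_3=0$ do not depend on $Y$, and have $\Sigma^s$ norm $O(A\varepsilon^{3/4}\ell^{-s})$. The terms with $p_3\ge1$ have norm $O(Az_3\varepsilon^{-s})=O(A\varepsilon)$. Both bounds follow by differentiating at integer orders and interpolating. This proves the first half of (25).

**Step 4: the true solution.** Let $\psi^\varepsilon$ be the $\Sigma^2$ solution with datum $\psi_0$. As long as $t\le t_*$ and $\|\psi^\varepsilon\|_{L^\infty}\le2A$, estimates (7), (12) and Gronwall's lemma give
$$\|\psi^\varepsilon\|_2\le C\varepsilon^{-3}e^{C\tau_*}\le\varepsilon^{-C_0},\qquad\|\psi^\varepsilon-\psi_{\rm app}\|_0\le t_*\varepsilon^{\nu n-2}e^{C\tau_*}\le\varepsilon^{\nu n-C_0}.$$
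Here $C$ depends only on $\sigma$, so $C_0$ is independent of $n$.

Fix $n$ with $\nu n\ge2C_0+2$. By (5),
$$\|\psi^\varepsilon-\psi_{\rm app}\|_{L^\infty}\lesssim\varepsilon=o(A).$$
By continuity, $\psi^\varepsilon$ therefore exists on $[0,t_*]$, and $\|\psi^\varepsilon-\psi_{\rm app}\|_0\le\varepsilon^2$ there.

**Step 5: separation from the limit.** Let $Q$ be the projection onto $\chi_0^\perp$ in $L^2_x$. It commutes with $H$ and annihilates $u_0$. The functions $\chi_0$ and $\chi_0(\cdot\pm\kappa)$ are linearly independent, so
$$\inf_Y\|Q(\varphi_1+\varphi_{-1})\|_{L^2_x}>0.$$
For $|y|\le\ell$ we have $a=1$. By (29) and (30),
$$\|Q\psi_{\rm app}(t_*,\cdot,y)\|_{L^2_x}\ge cA\varepsilon^\nu-CA|\log\varepsilon|^C(\varepsilon^{3/4}+\varepsilon^{2\nu})\ge c'A\varepsilon^\nu .$$

On the other hand, $Q\le H-\frac12$. The conservation laws (17) therefore give, for all $t$ and $y$,
$$\|Q\phi(t,\cdot,y)\|_{L^2_x}\le\|(H-\tfrac12)^{1/2}\psi_0(\cdot,y)\|_{L^2_x}\le CA\varepsilon^{3/4}.$$
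Taking the $L^2$ norm over $|y|\le\ell$ and using Step 4 proves the second half of (25). ∎

### Proof of Theorem 2, parts 2 and 4

It suffices to treat $0<\nu\le1/4$. We apply Proposition 7 with $\nu/4$ in place of $\nu$. If $\ell\ge\varepsilon^\nu$, it gives an error of at least $cA\varepsilon^{3\nu/4}\ge\varepsilon^\nu$. It remains to choose $A,\ell,a$ so that $\|\psi_0\|_s\le R$ and $t_*$ lies in the required interval.

Fix $\vartheta\in C_c^\infty((-2,2);[0,1])$ with $\vartheta=1$ on $[-1,1]$. Note that $\|\chi_0(x)g(y)\|_s=\|g\|_{H^s(\mathbb R)}$.

*Part 4.* Take $\ell=1$, $a=\vartheta$ and $A=R/(2\|\vartheta\|_{H^s})$. Then $\|\psi_0\|_s\le R$ for small $\varepsilon$, and $t_*\le C_*|\log\varepsilon|$ with
$$C_*=\frac{s+1}{\gamma|\lambda|A^{2\sigma}}.$$

*Part 2.* Choose $A$ by
$$A^{2\sigma}=\frac{2|\log\varepsilon|}{\gamma|\lambda|T},$$
so that $t_*\le T$. When $\ell\ge\varepsilon^{1/4}$, the correction to the datum in (25) tends to zero. It therefore suffices to arrange $\ell\ge\varepsilon^\nu$ and $A\|a(\cdot/\ell)\|_{H^s}\le R/2$.

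If $s<1/2$, take $a=\vartheta$ and $\ell=A^{-2/(1/2-s)}$. Then
$$A\|a(\cdot/\ell)\|_{H^s}\lesssim A\ell^{1/2-s}=A^{-1}\to0.$$
Moreover $\ell$ is comparable to a negative power of $|\log\varepsilon|$, so $\ell\ge\varepsilon^\nu$ for small $\varepsilon$.

If $s=1/2$, take
$$\ell=2^{-J},\qquad a(\zeta)=\frac1J\sum_{j=0}^{J-1}\vartheta(2^{-j}\zeta).$$
These profiles satisfy the hypotheses of Proposition 7, and $a(y/\ell)=J^{-1}\sum_{j=1}^J\vartheta(2^jy)$. Since
$$\sum_{j=1}^J2^{-j}|\hat\vartheta(2^{-j}\eta)|\lesssim\langle\eta\rangle^{-1}\langle2^{-J}\eta\rangle^{-1},$$
we have $\|a(\cdot/\ell)\|_{H^{1/2}}\le C_3J^{-1/2}$. Choose $J=\lceil(2C_3A/R)^2\rceil$.

If $\sigma\ge2$, then $J=O(|\log\varepsilon|^{1/\sigma})$, so $\ell\ge\varepsilon^\nu$ for small $\varepsilon$. If $\sigma=1$, then $\ell\ge\frac12\varepsilon^{C/(|\lambda|TR^2)}$, and the same conclusion holds when $|\lambda|TR^2\ge2C/\nu$. ∎
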